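\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\Gur}{\mathbb G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Ramsey's theorem and Urysohn spaces]{Ramsey's theorem, ordered words,
and extreme amenability of Urysohn isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification.}
Primary: 22F05. Secondary: 05D10, 43A07, 46B04, 54H25.}

\begin{abstract}
We give a short, self-contained proof of Pestov's theorem that the isometry
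group of every $\omega$-homogeneous generalized Urysohn space, separable or
not, is extremely amenable. Apart from elementary topology, the only result
used is the classical finite Ramsey theorem. An explicit formula embeds a
finite metric space into a space with the maximum norm so that finitely many
given isometries become, up to a small error, order-preserving shifts of
coordinates. The same formula shows that the linear isometry group of the
Gurarij space is extremely amenable.
\end{abstract}

\maketitle

\section{Introduction}

A topological group is {\bf extremely amenable}, or has the {\bf fixed point
on compacta property}, if each of its continuous actions on a non-empty
compact Hausdorff space fixes a point. Two early examples set the pattern
for the subject. Gromov and Milman \cite{GrM} treated the unitary group of
$\ell_2$ by concentration of measure, and Pestov \cite{P1} treated the group
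of order automorphisms of the rationals by Ramsey's theorem.

In \cite[Theorems 4.11 and 6.6]{P2}, Pestov proved extreme amenability for
the isometry group of the Urysohn space $\U$ and, more generally, of every
$\omega$-homogeneous generalized Urysohn space. The proofs known to us, of
the separable case or the general one, follow three routes.

\begin{list}{$\bullet$}{}
\item The original proof approximates isometries by finite groups, using
quotient metrics and residual finiteness of free groups, and then applies
concentration of measure in powers of those groups. The proof that
$\Iso(\U)$ is a L\'evy group \cite{P3} and the streamlined treatment of
Melleray and Tsankov \cite{MT} also need both a finite approximation or
extension theorem and a concentration inequality.
\item Kechris, Pestov and Todorcevic \cite{KPT} start from Ne\v set\v ril's
Ramsey theorem for finite ordered metric spaces \cite{N}, and remove the
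order by an approximation argument; for generalized Urysohn spaces see
Barto\v sov\'a \cite{B}. Ma\v sulovi\'c \cite{Mas} shortened the proof of
Ne\v set\v ril's theorem by reducing it, through partial orders, to the
Graham--Rothschild theorem. (Cf. also \cite{Hub}.)
\item Barto\v sov\'a, L\'opez-Abad, Lupini and Mbombo \cite{BLLM} pass from
the Graham--Rothschild theorem to polyhedral normed spaces, and from these
to metric spaces by way of Lipschitz-free spaces.
\end{list}

Our purpose is to show that Ramsey's theorem for finite sets is enough, and
that one application of it does the job. We need no measures, no finite
groups of isometries, and no structural or dual Ramsey theorem. The
non-separable case requires no additional argument.

The idea is to give a finite metric space coordinates indexed by words in
the given isometries. Each isometry then shifts the coordinates, and the
words can be ordered so that all these shifts are increasing. Damping the
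coordinates linearly in the word length leaves only finitely many of them,
and the resulting error is small in the maximum norm (Theorem \ref{approx}).
Ramsey's theorem, applied to sets of coordinates, now yields an approximate
Ramsey theorem for metric spaces (Theorem \ref{ramsey}), and a fixed point
follows (Theorem \ref{fpc}).

Several ingredients are borrowed. Letting a free group act through the given
isometries is the first move in the corrigendum to \cite{P2}. Spreading a
vector over sets of coordinates and colouring those sets is a device of
Matou\v sek and R\"odl \cite{MR}; see also \cite[Section 5]{FLMT}. Spaces
with the maximum norm serve as the ambient spaces in \cite{BLLM} too.
Fr\'echet's embedding by distance functions, linear cut-off functions and
the orderability of free groups are classical, and the passage from
colourings to fixed points is the standard one \cite{P2,KPT}. What appears
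to be new is their combination in Theorem \ref{approx}.

\section{Approximation by order-preserving shifts}

\subsection{}
Let $F$ be the free group on $s_1,\dots,s_k$. By a {\bf letter} we mean one
of the elements $s_i^{\pm1}$. Write $\abs w$ for the reduced length of a
word, and $F^{(N)}$ for the finite set of words with $\abs w\leq N$. The
next lemma is a finite form of the left orderability of $F$.

\begin{lemma}\label{order}
There is a linear order on $F^{(N)}$ such that, for every letter $s$, the
partial map $x\mapsto sx$ of $F^{(N)}$ to itself is increasing.
\end{lemma}

\begin{proof}
Starting from the empty word $e$, insert the words one at a time, shorter
words first, keeping all these partial maps increasing on the set $P$ of
words placed so far. Let the next word be $w=sv$, where $s$ is its first
letter. For every letter $s'\neq s^{-1}$ the word $s'w$ is longer than $w$,
and so is not in $P$. Hence inserting $w$ only adds the pair $v\mapsto w$ to
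the map of $s$, and the reverse pair to its inverse. By the inductive
hypothesis, all of $P\cap\{sx: x\in P,\ x<v\}$ lies below all of
$P\cap\{sx: x\in P,\ x>v\}$. Insert $w$ between these two sets.
\end{proof}

\subsection{}
Finite powers of a normed space $E$ will always carry the maximum norm.

\begin{defin}
Let $u\colon B\to E^n$ be a map, and let $J$ be an $n$-element subset of a
finite linearly ordered set $H$. The {\bf spread} $u^J\colon B\to E^H$ is
obtained by writing the $n$ coordinates of $u$, in their order, at the
positions in $J$, and zero at all other positions.
\end{defin}

Every spread of an isometric embedding is an isometric embedding.

\begin{thm}\label{approx}
Let $g_1,\dots,g_k$ be isometries of a metric space $(X,d)$ onto itself, let
$A\subseteq X$ be finite and non-empty, and let $\delta>0$. Put
$B=A\cup g_1A\cup\dots\cup g_kA$. There exist a normed space $E$, an
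isometric embedding $u\colon B\to E^n$, and $n$-element subsets
$I,I_1,\dots,I_k$ of a finite linearly ordered set $H$ such that
\begin{equation}\label{shift}
\norm{u^I(g_ia)-u^{I_i}(a)}\leq\delta
\qquad (a\in A,\ i=1,\dots,k).
\end{equation}
\end{thm}

\begin{proof}
Let $R=\diam B$ and $E=\R^B$. The map
\[
p\colon X\to E,\qquad p(x)=\bigl(\min\{d(x,b),R\}\bigr)_{b\in B},
\]
is $1$-Lipschitz, bounded in norm by $R$, and isometric on $B$. Let $F$ act
on $X$, with $s_i$ acting as $g_i$. Fix a positive integer $N\geq R/\delta$,
and put $t(w)=\max\{0,1-\abs w/N\}$ for $w\in F$.

Take $H=F^{(N)}$, ordered by Lemma \ref{order}, and let $I=F^{(N-1)}$,
$I_i=s_iI$, $n=\abs I$. Define
\begin{equation}\label{formula}
u(x)=\bigl(t(w)\,p(w^{-1}x)\bigr)_{w\in I}\qquad (x\in B),
\end{equation}
listing the coordinates in increasing order of $w$. Each coordinate is
$1$-Lipschitz and the one with $w=e$ is isometric, so $u$ is an isometric
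embedding.

Multiplication by $s_i$ is the increasing bijection from $I$ onto $I_i$, and
$t$ vanishes outside $I$. Therefore, at every position $w\in H$,
\[
u^I(g_ia)_w=t(w)\,p(w^{-1}s_ia),\qquad
u^{I_i}(a)_w=t(s_i^{-1}w)\,p(w^{-1}s_ia).
\]
Since $\abs{t(w)-t(s_i^{-1}w)}\leq 1/N$, these two vectors are at distance
at most $R/N\leq\delta$.
\end{proof}

\section{Isometry groups of Urysohn metric spaces}

\subsection{Urysohn spaces}
A non-empty metric space $U$ is a {\bf generalized Urysohn space} if every
one-point metric extension of a finite subspace of $U$ can be realized in
$U$ over that subspace. Adding points one by one, we see that $U$ contains a
copy of every finite metric space, and this is all that we shall use. The
space is {\bf $\omega$-homogeneous} if every isometric embedding of a finite
subspace of $U$ into $U$ is the restriction of an element of $\Iso(U)$, the
group of isometries of $U$ onto itself. The complete separable Urysohn space
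$\U$ has both properties.

The group $\Iso(U)$ carries the topology of pointwise convergence, which is
also the compact-open topology. The sets
\[
V[A;\delta]=\{g\in\Iso(U): d(ga,a)\leq\delta\text{ for all }a\in A\},
\]
with $A\subseteq U$ finite and non-empty and $\delta>0$, form a
neighbourhood basis at the identity.

\subsection{A Ramsey-type theorem}
The finite Ramsey theorem \cite{R} reads as follows. {\it For all positive
integers $n\leq m$ and $r$ there is an $M$ such that, whenever the
$n$-element subsets of $\{1,\dots,M\}$ are coloured with $r$ colours, some
$m$-element subset has all its $n$-element subsets of one colour.}

\begin{thm}\label{ramsey}
Let $U$ be an $\omega$-homogeneous generalized Urysohn space and let
$A\subseteq U$ be finite and non-empty. Colour the isometric embeddings
$A\to U$ with $r<\infty$ colours. For all $g_1,\dots,g_k\in\Iso(U)$ and
$\delta>0$ there are $h\in\Iso(U)$ and embeddings $\alpha_1,\dots,\alpha_k$
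of the same colour such that
\[
d(hg_ia,\alpha_i(a))\leq\delta\qquad (a\in A,\ i=1,\dots,k).
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{approx} with $X=U$, and let $M$ be given by Ramsey's
theorem for $n$, $m=\abs H$ and $r$. Let $Z\subseteq E^M$ be the union of
the sets $u^J(B)$ over all $n$-element $J\subseteq\{1,\dots,M\}$. As $Z$ is
finite, there is an isometric embedding $\iota\colon Z\to U$. Give $J$ the
colour of $\iota\circ u^J\vert_A$, and choose an $m$-element set whose
$n$-element subsets have one colour. Identify $H$ with this set by the
increasing bijection. This only adds zero coordinates to the vectors in
(\ref{shift}), so the inequality remains true in $E^M$. Now take
$\alpha_i=\iota\circ u^{I_i}\vert_A$, and let $h\in\Iso(U)$ extend
$\iota\circ u^I\colon B\to U$.
\end{proof}

\subsection{The fixed point property}

\begin{thm}[Pestov \cite{P2}]\label{fpc}
For every $\omega$-homogeneous generalized Urysohn space $U$, the group
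$\Iso(U)$ is extremely amenable. In particular, so is $\Iso(\U)$.
\end{thm}

\begin{proof}
Let $\Iso(U)$ act continuously on a compact Hausdorff space $K$, and pick
$\kappa\in K$. Given isometries $g_1=\mathrm{id},g_2,\dots,g_k\in\Iso(U)$, a
continuous map $f\colon K\to\R^q$ and $\e>0$, we shall show that the closed
set
\begin{equation}\label{almost}
\{y\in K:\norm{f(g_i^{-1}y)-f(y)}\leq3\e\text{ for }i=1,\dots,k\}
\end{equation}
is non-empty. This suffices. Any finite intersection of such sets contains
another one, so by compactness they all share a point, and that point is
fixed because continuous functions separate the points of $K$.

By continuity of the action and compactness of $K$, there are $A$ and
$\delta$ such that
\begin{equation}\label{cont}
\norm{f(vz)-f(z)}\leq\e\qquad (v\in V[A;\delta],\ z\in K).
\end{equation}
Extend each isometric embedding $\alpha\colon A\to U$ to some
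$\bar\alpha\in\Iso(U)$. Cut $f(K)$ into finitely many pieces of diameter at
most $\e$, and colour $\alpha$ by the piece containing
$f(\bar\alpha^{-1}\kappa)$. Take $h,\alpha_1,\dots,\alpha_k$ from Theorem
\ref{ramsey}, and put $y=h^{-1}\kappa$. The isometry $\bar\alpha_i^{-1}hg_i$
belongs to $V[A;\delta]$ and sends $g_i^{-1}y$ to $\bar\alpha_i^{-1}\kappa$.
By (\ref{cont}),
\[
\norm{f(\bar\alpha_i^{-1}\kappa)-f(g_i^{-1}y)}\leq\e\qquad(i=1,\dots,k).
\]
The values $f(\bar\alpha_i^{-1}\kappa)$ lie in one piece, so the values
$f(g_i^{-1}y)$ are within $3\e$ of each other. Since $g_1^{-1}y=y$, the
point $y$ belongs to the set (\ref{almost}).
\end{proof}

\begin{remark}\label{bounded}
All real coordinates of the points of $Z$ lie in $[0,R]$, whence
$\diam Z\leq\diam B$. The proof therefore applies unchanged to an
$\omega$-homogeneous space of diameter $D$ that contains a copy of every
finite metric space of diameter at most $D$, such as the Urysohn sphere.
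\end{remark}

\section{Applications}

\subsection{Subgroups of extremely amenable groups}
Uspenskij \cite{U} showed that any Hausdorff topological group is isomorphic
to a topological subgroup of $\Iso(U)$ for some $\omega$-homogeneous
generalized Urysohn space $U$. (By Remark \ref{bounded}, it does not matter
whether one uses the unbounded version of these spaces or the version of
diameter one.) As in \cite{P2}, this has the following consequence.

\begin{corol}[Pestov]
Any Hausdorff topological group is isomorphic to a topological subgroup of
an extremely amenable group. \qed
\end{corol}

\subsection{The Gurarij space}
Formula (\ref{formula}) is linear in $x$ whenever $p$ and the $g_i$ are, and
so it applies to the real Gurarij space $\Gur$. We use two standard
properties of this Banach space (see \cite{KS}). It contains a linear
isometric copy of every finite-dimensional normed space. Moreover, every
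linear isometric embedding of a finite-dimensional subspace of $\Gur$ into
$\Gur$ is a norm limit of restrictions of surjective linear isometries. The
next result was obtained in \cite{BLLM} from the Graham--Rothschild theorem.

\begin{thm}[Barto\v sov\'a--L\'opez-Abad--Lupini--Mbombo]
The group of surjective linear isometries of $\Gur$, with the strong
operator topology, is extremely amenable.
\end{thm}

\begin{proof}
In the proof of Theorem \ref{approx}, take $X=E=\Gur$, $p=\mathrm{id}$ and
$R=\max_{a\in A}\norm a$, and replace $B$ by its linear span. The bound on
$p$ was used only at the points $w^{-1}s_ia$, whose norm is now
$\norm a\leq R$. Thus $u$ is a linear isometric embedding satisfying
(\ref{shift}).

In Theorem \ref{ramsey}, colour the linear isometric embeddings of the span
of $A$, replace $Z$ by its finite-dimensional span, and take $\iota$ linear.
Choose $h$ within $\delta$ of $\iota\circ u^I$ at the points $g_ia$. The
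conclusion then holds with $2\delta$ in place of $\delta$.

Finally, in the proof of Theorem \ref{fpc}, choose $A$ and $\delta$ so that
(\ref{cont}) holds on $V[A;3\delta]$, and choose each $\bar\alpha$ within
$\delta$ of $\alpha$ on $A$. Then $\bar\alpha_i^{-1}hg_i\in V[A;3\delta]$,
and the rest is unchanged.
\end{proof}

\section{Concluding remarks}

The maximum norm is used twice in Theorem \ref{approx}. It lets a single
undamped coordinate record all distances exactly. It also makes the error
independent of the number of words of a given length, so that the
non-amenability of the free group does no harm.

The damping requires that distances can be changed by arbitrarily small
amounts. Some such requirement is unavoidable, since the isometry group of
the Urysohn space with integer distances is not extremely amenable
\cite{P2}.

The longer proofs give information that ours does not: we recover neither
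the L\'evy property of $\Iso(\U)$ \cite{P3} nor the exact Ramsey theorem for
ordered metric spaces \cite{N}.

\end{document}
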